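\documentclass[12pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CM}{\bar{\mathcal{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bi}{\mathbf{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{On the Exact Logarithmic Tail of Rough Line Integrals and Differential Equations along Fractional Brownian Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$. For every $C_b^\infty$ one-form $\omega$ that is not closed, we prove that $\int_0^1\omega(dB_t)$ exceeds $\lambda$ with probability $\exp(-(\kappa+o(1))\lambda^{1+2H})$, and we identify $\kappa\in(0,\infty)$ as a fractional isoperimetric constant. The proof rests on a general comparison: under a uniform H\"ormander condition, minus the logarithm of the tail of a differential equation driven by $B$ is asymptotic to half the squared control distance. We deduce that the Cass-Litterer-Lyons exponent $1+2H$ is exact for an open dense set of vector fields, which proves a genericity conjecture of Boedihardjo and Geng. We also answer their question on periodic systems. Under H\"ormander's condition the exponent is $2$ or $1+2H$ according to whether the vector fields commute, and without it intermediate exponents occur.
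\end{abstract}

\section{Motivation and main results}

A diffusion with bounded coefficients has Gaussian tail at every fixed time. This article concerns what replaces that classical fact when the noise is rougher than Brownian motion. Consider the stochastic differential equation (SDE)
\begin{equation}
dU_t=V_0(U_t)dt+\sum_{i=1}^dV_i(U_t)dB^i_t,\qquad U_0=x\in\R^N,\label{eq:SDE}
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H>1/4$ and the vector fields are of class $C_b^\infty$. The equation is understood in the sense of rough paths (cf.\ \cite{CQ02,FV10}).

For $H>1/2$, the Gaussian upper estimate survives \cite{BOT14}. For $H\in(1/4,1/2)$, \emph{which we assume from now on}, the theorem of Cass-Litterer-Lyons \cite{CLL13}, with the endpoint exponent noted in \cite{BNOT16}, gives only
\begin{equation}
\PP(|U_1-x|>\lambda)\le C_1e^{-C_2\lambda^{1+2H}}.\label{eq:CLL}
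\end{equation}
Boedihardjo-Geng \cite{BG24} discovered that this exponent cannot be raised. If $\phi\in C_b^\infty(\R)$ satisfies $\inf_x\sup_{[x,x+r]}|\phi'|>0$ for some $r$, they proved that
\begin{equation}
\PP\Big(\Big|\int_0^1\phi(B^1_t)dB^2_t\Big|>\lambda\Big)\ge C_1e^{-C_2\lambda^\gamma}\qquad\text{for every }\gamma>1+2H.\label{eq:BG}
\end{equation}
They asked whether $\gamma=1+2H$ is possible. They also conjectured that the lack of Gaussian tail is generic among elliptic non-commutative systems, and asked whether a periodic system must have either a Gaussian or a $(1+2H)$-Weibull tail.

The closest work to ours is the recent article of Boedihardjo-Geng-Wang \cite{BGW26}. They reach $\gamma=1+2H$ in (\ref{eq:BG}) under a weaker assumption on $\phi$. They also reverse (\ref{eq:CLL}), with different constants, under a condition (NC): for some function $F$ with bounded derivatives, at every point one of finitely many brackets of length at least two differentiates $F$ at a rate bounded away from zero. They expect (NC) to be generic, and describe their result as a partial answer to the conjecture. In addition they propose, as a heuristic which they do not prove, that tail exponents are governed by the growth of the control distance.

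These estimates determine the logarithm of the tail up to a multiplicative constant. Our goal is to find its exact asymptotics. By a \emph{loop} we mean a continuous $1$-periodic path $\ell:\R\to\R^d$ whose Fourier coefficients satisfy
\begin{equation}
\cE(\ell)\triangleq\frac1{\sigma_H}\sum_{k\in\Z}|2\pi k|^{1+2H}|\hat\ell_k|^2<\infty,\qquad\sigma_H\triangleq\Gamma(1+2H)\sin\pi H.\label{eq:LoopEnergy}
\end{equation}
The integral $\oint_\ell\omega$ of a smooth one-form over one period exists in the sense of Young. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\omega=\sum_{i=1}^df_i\,dx^i$ with $f\in C_b^\infty(\R^d;\R^d)$, and suppose that $\omega$ is not closed. Let $Z_1=\sum_i\int_0^1f_i(B_t)dB^i_t$. Then
\[
\lim_{\lambda\to\infty}\frac{\log\PP(Z_1>\lambda)}{\lambda^{1+2H}}=\lim_{\lambda\to\infty}\frac{\log\PP(|Z_1|>\lambda)}{\lambda^{1+2H}}=-\kappa(\omega),
\]
where
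\begin{equation}
\kappa(\omega)\triangleq\inf\Big\{\frac{\cE(\ell)}{2\,|\oint_\ell\omega|^{1+2H}}:\ \ell\text{ is a loop with }\oint_\ell\omega\ne0\Big\}\in(0,\infty).\label{eq:kappa}
\end{equation}
In particular, this applies to $\int_0^1\phi(B^1_t)dB^2_t$ for every non-constant $\phi\in C_b^\infty(\R)$.
\end{thm}

\begin{rem}
The hypothesis is necessary. If $\omega=dF$, then $Z_1=F(B_1)-F(0)$ has Gaussian tail.
\end{rem}

The theorem yields the best asymptotic constant in (\ref{eq:CLL}) for line integrals. Formally putting $H=1/2$ in it gives the constant of the exponential martingale inequality.

\begin{cor}\label{cor:best}
In Theorem \ref{thm:main} one has
\[
\kappa(\omega)\ge\frac1{2\sigma_H\,\|f\|_\infty^{4H}\,\|f\|_{\rm Lip}^{1-2H}},
\]
and for each $d\ge2$ the number $\sigma_H$ cannot be replaced by a smaller one.
\end{cor}

Theorem \ref{thm:main} comes from a comparison with deterministic controls, which also applies to SDEs. For a word $\bi=(i_1,\dots,i_m)$ over $\{1,\dots,d\}$, write $|\bi|=m$ and $V_{\bi}=[V_{i_1},[\cdots[V_{i_{m-1}},V_{i_m}]\cdots]]$. The \emph{uniform H\"ormander condition} asks for $l\ge1$ and $c>0$ such that
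\begin{equation}
\sum_{1\le|\bi|\le l}\langle V_{\bi}(y),\xi\rangle^2\ge c|\xi|^2\qquad\forall y,\xi\in\R^N.\tag{UH}\label{eq:UH}
\end{equation}
The case $l=1$ is uniform ellipticity. Let $(\CM,\|\cdot\|)$ be the Cameron-Martin space of $B$ on $[0,1]$. For $h\in\CM$, let $U^h$ solve the driftless equation $dU^h=\sum_{i=1}^dV_i(U^h)dh^i$, $U^h_0=x$. The \emph{control distance} to a set $G\subseteq\R^N$ is
\[
d_H(x,G)\triangleq\inf\{\|h\|:U^h_1\in G\},\qquad\text{and we set}\quad D(\lambda)\triangleq d_H(x,\{y:|y-x|>\lambda\}).
\]

\begin{thm}\label{thm:distance}
Assume (\ref{eq:UH}). Uniformly over $x$ and over all non-empty sets $G$ that are unions of open balls of radius one,
\[
\log\PP(U_1\in G)=-\big(\tfrac12+o(1)\big)\,d_H(x,G)^2\qquad\text{as }d_H(x,G)\to\infty.
\]
In particular, $\log\PP(|U_1-x|>\lambda)\sim-D(\lambda)^2/2$ as $\lambda\to\infty$.
\end{thm}

For such systems in the rough regime, this proves the heuristic of \cite{BGW26} together with the constant. The control distance is already known to govern small-noise asymptotics \cite{BOZ15} and local density estimates \cite{GOT22}. Here the noise is fixed and the target recedes, so errors have to be controlled along an ever longer trajectory. Theorem \ref{thm:distance} allows us to settle the two remaining questions of \cite{BG24}.

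\begin{thm}\label{thm:periodic}
Let $V_1,\dots,V_d$ be $\Z^N$-periodic and satisfy (\ref{eq:UH}). Put $\gamma=2$ if $[V_i,V_j]\equiv0$ for all $1\le i,j\le d$, and $\gamma=1+2H$ otherwise. Then
\[
\lim_{\lambda\to\infty}\lambda^{-\gamma}\log\PP(|U_1-x|>\lambda)
\]
exists, lies in $(-\infty,0)$, and depends on neither $x$ nor $V_0$.
\end{thm}

Here the brackets may all vanish on an open set, which (NC) does not allow. For the next statement, $C_b^\infty$ carries the topology of uniform convergence of each derivative.

\begin{thm}\label{thm:generic}
Let $N\ge1$ and $d\ge2$. There is an open dense set of $(V_1,\dots,V_d)$ in $C_b^\infty(\R^N;\R^N)^d$ with the following property. For every $H\in(1/4,1/2)$ and every $V_0$ there are $C_1,C_2>0$ such that
\[
e^{-C_1\lambda^{1+2H}}\le\PP(\langle U_1-x,e\rangle>\lambda)\le\PP(|U_1-x|>\lambda)\le e^{-C_2\lambda^{1+2H}}
\]
for all $x$, all unit vectors $e$ and all large $\lambda$.
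\end{thm}

\begin{rem}
Uniformly elliptic systems form an open set, so the conclusion is generic among them too. It does not hold for all non-commutative ones: we construct a uniformly elliptic $3\times3$ system, uniformly non-commutative at every point, whose solution has Gaussian tail. We also show that Theorems \ref{thm:distance} and \ref{thm:periodic} are false without (\ref{eq:UH}). On the other hand, (NC) allows some degenerate systems which our theorems do not cover.
\end{rem}

\noindent\textbf{Organisation}. Section \ref{sec:Prelim} gathers the facts we need about fBM. The comparison with controls is proved in Section \ref{sec:Distance}. It is applied to line integrals in Section \ref{sec:Line}, and to periodic and generic systems in Section \ref{sec:SDE}. Section \ref{sec:Examples} contains the counterexamples, and Section \ref{sec:Questions} lists some open problems.

\section{Basic properties of fractional Brownian motion and its Cameron-Martin paths}\label{sec:Prelim}

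Throughout, we put
\[
s\triangleq H+\tfrac12,\qquad q\triangleq1/s,
\]
and fix $\alpha\in(1/4,H)$. Note that $2s=1+2H$ and $\alpha+s>1$. The letter $C$ denotes constants that depend only on $H$, $\alpha$ and the coefficients of the equation. Further dependence is shown by a subscript.

For a continuous path $h$ on an interval $I$, define its \emph{energy}
\[
E_I(h)\triangleq c_H\iint_{I\times I}\frac{|h_t-h_u|^2}{|t-u|^{1+2s}}\,dt\,du,\qquad c_H\triangleq\frac{(1+2H)\cot\pi H}{2\pi}.
\]
It is superadditive in $I$, and its square root is a seminorm. For $I=[a,b]$ we also define the \emph{boundary term}
\[
\beta_I(h)\triangleq\int_a^b\Big(\frac{|h_t-h_a|^2}{(t-a)^{2s}}+\frac{|h_t-h_b|^2}{(b-t)^{2s}}\Big)dt.
\]
The subscript is omitted when $I=[0,1]$. An affine change of time from $I$ to $[0,1]$ multiplies both quantities by $|I|^{2H}$.

The increments of two-sided fBM have spectral measure $\sigma_H|\xi|^{-2s}d\xi/2\pi$. Its Cameron-Martin space is therefore the homogeneous Sobolev space of order $s$, normalised by $h_0=0$, with squared norm $\sigma_H^{-1}\int|\xi|^{2s}|\hat h(\xi)|^2d\xi/2\pi$. The constant $c_H$ is chosen so that
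\[
c_H\int_\R|e^{i\xi v}-1|^2|v|^{-1-2s}dv=\sigma_H^{-1}|\xi|^{2s}.
\]
By Plancherel's theorem this squared norm equals $E_\R(h)$ (cf.\ \cite[Proposition 3.4]{DPV12}). Restricting a Gaussian process replaces its Cameron-Martin norm by the quotient norm. Hence, for $h$ on $[0,1]$ with $h_0=0$,
\begin{equation}
\|h\|^2=\inf\{E_\R(g):g\text{ is continuous and }g|_{[0,1]}=h\}.\label{eq:CM}
\end{equation}
In the same way, for a continuous $1$-periodic path $\ell$,
\begin{equation}
\cE(\ell)=c_H\int_0^1\int_\R\frac{|\ell_t-\ell_u|^2}{|t-u|^{1+2s}}\,dt\,du=\lim_{n\to\infty}\frac{E_{[0,n]}(\ell)}n.\label{eq:LoopGag}
\end{equation}

The next lemma collects standard Sobolev estimates. The first is the fractional Hardy inequality.

\begin{lem}\label{lem:Sob}
Let $I=[a,b]$ and let all paths below be continuous.
\begin{enumerate}
\item[(i)] $\beta_I(h)\le CE_I(h)$ and $|h_b-h_a|^2\le2|I|^{2H}\beta_I(h)$.
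\item[(ii)] If $h$ is constant on each side of $I$, then $E_\R(h)\le E_I(h)+C\beta_I(h)$.
\item[(iii)] If $k^i$ vanishes outside $I_i$ and the intervals $I_i$ have disjoint interiors, then
\[
E_\R\Big(\sum_ik^i\Big)\le\sum_i\big(E_{I_i}(k^i)+C\beta_{I_i}(k^i)\big)\le C\sum_iE_{I_i}(k^i).
\]
\item[(iv)] For Lipschitz $h$, one has $E_I(h)\le C|I|^{2-2H}\|\dot h\|_\infty^2$ and $E(h)\le C\|\dot h\|^2_{L^{2s}[0,1]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may take $I=[0,1]$ and $h_0=0$. Let $m_t=t^{-1}\int_0^th_udu$ and $g=h-m$, and let $\|\cdot\|_*$ be the norm of $L^2([0,1],t^{-2s}dt)$. Jensen's inequality gives $\|g\|_*^2\le CE(h)$. Since $\dot m_t=g_t/t$ and $m_{0+}=0$, one has $m_t=\int_0^1g_{tv}\,dv/v$. Minkowski's inequality then gives $\|m\|_*\le\|g\|_*\int_0^1v^{H-1}dv$. This bounds the first half of $\beta(h)$, and the second is symmetric. For the other claim, integrate $|h_1-h_0|^2\le2|h_t-h_0|^2+2|h_t-h_1|^2$ over $t$.

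(ii) Integrate out the variables lying outside $I$ and use the second part of (i).

(iii) When $t,u$ do not lie in a common $I_i$, bound the squared increment of $k=\sum k^i$ by $2|k_t|^2+2|k_u|^2$. Then note that
\[
\int_{I_i}|k_t|^2\int_{\R\setminus I_i}|t-u|^{-1-2s}du\,dt=\frac{\beta_{I_i}(k^i)}{2s}.
\]

(iv) The first bound is immediate. For the second, Young's convolution inequality gives $\|h_{\cdot+v}-h\|^2_{L^2[0,1-v]}\le v^{3-1/s}\|\dot h\|_{L^{2s}}^2$. The integral $\int_0^1v^{2-2s-1/s}dv$ is finite because $1/2<s<1$.
\end{proof}

From (\ref{eq:CM}) and parts (i), (ii), one obtains
\begin{equation}
E(h)\le\|h\|^2\le CE(h).\label{eq:Equiv}
\end{equation}
Part (i) also gives $|h_t-h_u|^q\le C|t-u|^{Hq}E_{[u,t]}(h)^{q/2}$. As $Hq+q/2=1$, H\"older's inequality yields the variation embedding of Friz-Victoir \cite{FV06}:
\begin{equation}
\|h\|_{q\text{-var};I}\le C_0|I|^HE_I(h)^{1/2}.\label{eq:qvar}
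\end{equation}

We now turn to the solution map. In order to treat line integrals and SDEs together, we append to (\ref{eq:SDE}) the scalar equation
\[
dZ_t=\sum_{i=1}^df_i(U_t)dB^i_t,\qquad Z_0=0,\qquad f_i\in C_b^\infty(\R^N),
\]
and define $Z^h$ accordingly. The enlarged system is \emph{not} assumed to satisfy (\ref{eq:UH}). Theorem \ref{thm:main} corresponds to $N=d$, $V_0=0$, $V_i=\partial_i$ and $x=0$.

Realise $B$ on path space. Almost every path $w$ has a geometric $\alpha$-H\"older lift $\mathbf w$ such that, for all $h\in\CM$ simultaneously, the lift of $w+h$ is the Young translation $T_h\mathbf w$ (cf.\ \cite[Theorem 15.33 and Lemma 15.58]{FV10}). We fix a compact set $\cA$ of such paths with $\PP(\cA)\ge1/2$, on which the $\alpha$-H\"older norm of $\mathbf w$ is bounded.

Start the driftless equation driven by $h$ from $y$ at the left endpoint of $I$. We write $\Phi_I(y,h)$ for the terminal value of $U$ and $\Psi_I(y,h)$ for the increment of $Z$, and say that $h$ \emph{steers} $y$ to $\Phi_I(y,h)$. We write $\Phi^w_I(y,h)$ and $\Psi^w_I(y,h)$ for the same quantities for the equation with drift, driven by $T_h\mathbf w$.

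\begin{lem}\label{lem:Lip}
There is $L\ge1$ such that, if $I\subseteq[0,1]$, $w\in\cA$ and $h,h'$ have $q$-variation at most $C_0+1$ on $I$, then
\begin{align}
|(\Phi_I,\Psi_I)(y',h')-(\Phi_I,\Psi_I)(y,h)|&\le L\big(|y'-y|+\|h'-h\|_{q\text{\rm-var};I}\big),\label{eq:LipY}\\
|(\Phi^w_I,\Psi^w_I)(y',h)-(\Phi_I,\Psi_I)(y,h)|&\le L\big(|y'-y|+|I|^\alpha\big).\label{eq:LipR}
\end{align}
The map $\Phi_I(\cdot,h)$ is invertible, and its inverse is $L$-Lipschitz.
\end{lem}

\begin{proof}
Both bounds come from the local Lipschitz continuity of the It\^o-Lyons map in the inhomogeneous rough path metric \cite[Theorem 10.26]{FV10}. For (\ref{eq:LipR}), use the control $\varpi(u,t)=(t-u)/|I|+\|h\|^q_{q\text{-var};[u,t]}$, which is bounded on $I$. At level $m\le\lfloor1/\alpha\rfloor$, the lifts of $(t,w_t+h_t)$ and $(0,h_t)$ differ by iterated integrals containing at least one factor $dw$ or $dt$. Since $\alpha+1/q>1$, Young's estimate bounds each of them by $C|I|^\alpha\varpi(u,t)^{m\alpha}$ (cf.\ \cite[Section 9.4]{FV10}). Finally, the inverse of $\Phi_I(\cdot,h)$ is the flow driven by the time reversal of $h$.
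\end{proof}

We shall use a dyadic version of the greedy partition of \cite{CLL13}. The bound on $\sum\tau_i^{-2H}$ below will control the cost of modifying a path on all the blocks at once.

\begin{lem}\label{lem:Part}
Let $r>1$ and $E(h)\le r^2$. There is a partition of $[0,1]$ into blocks $I_i=[t_{i-1},t_i]$, $1\le i\le n$, with lengths $\tau_i$, such that
\[
\|h\|_{q\text{\rm-var};I_i}\le C_0,\qquad\tau_i\le r^{-1/s},\qquad\sum_i\tau_i^{-2H}\le Cr^2,\qquad n\le Cr^{1/s}.
\]
\end{lem}

\begin{proof}
Call a dyadic interval $I$ \emph{heavy} if $E_I(h)+r^2|I|>|I|^{-2H}$. There are finitely many heavy intervals, $[0,1]$ is one of them, and the parent of a heavy interval is heavy. Take as blocks the non-heavy children of heavy intervals. The first two claims follow from this definition and (\ref{eq:qvar}).

The minimal heavy intervals have disjoint interiors, so the sum of $|I|^{-2H}$ over them is at most $2r^2$. Summing a geometric series over their ancestors bounds the sum over all heavy intervals by $Cr^2$. This gives the third claim. Finally, $n^{1+2H}\le\sum\tau_i^{-2H}$ by Jensen's inequality.
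\end{proof}

By (\ref{eq:LipY}) with $h'=0$, the pair $(U^h,Z^h)$ moves a bounded distance within each block. After rescaling, it follows that on any interval $I$,
\begin{equation}
\sup_{t,u\in I}\big(|U^h_t-U^h_u|+|Z^h_t-Z^h_u|\big)\le C\big(1+|I|^{2H}E_I(h)\big)^{1/(2s)}.\label{eq:Growth}
\end{equation}
In particular, $D(\lambda)\ge\lambda^s/C$ for large $\lambda$.

\section{Proof of Theorem \ref{thm:distance}}\label{sec:Distance}

We assume (\ref{eq:UH}) in this section and prove the following comparison, on which all our theorems depend.

\begin{prop}\label{prop:Compare}
For every $\eta\in(0,1)$ there is $r_0$, independent of $x$, such that the following hold for $r\ge r_0$.
\begin{enumerate}
\item[(i)] Outside an event of probability at most $e^{-r^2/2}$, there is $g\in\CM$ with
\[
\|g\|\le(1+\eta)r,\qquad U_1=U^g_1,\qquad|Z_1-Z^g_1|\le\eta r^{1/s}.
\]
\item[(ii)] If $\|h\|\le r$ and $O$ is an open ball of radius one containing $U^h_1$, then
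\[
\PP\big(U_1\in O,\ |Z_1-Z^h_1|\le\eta r^{1/s}\big)\ge e^{-(1+\eta)^2r^2/2}.
\]
\end{enumerate}
\end{prop}

The noise causes a small error on each block, but the flow may amplify this error exponentially in the number of blocks. We therefore correct it block by block. The argument has three steps.

\vspace{2mm}\textit{Step one}. An error of size $\delta$ is removed by a short path whose total increment is $O(\delta)$.

\textit{Step two}. Such a path can be inserted into every block while changing the Cameron-Martin norm by only a small fraction of $r$.

\textit{Step three}. Gaussian isoperimetry then gives (i). For (ii), only $e^{o(r^2)}$ different corrections are needed, so that one of them succeeds with probability $e^{-o(r^2)}$.

\subsection{Steering with a small total increment}

This is the classical Chow-Rashevskii construction (cf.\ \cite{ABB20}), in which we keep track of the increment of the driving path.

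\begin{lem}\label{lem:Steer}
There is $\delta_0>0$ such that, if $|y'-y|\le\delta\le\delta_0$, then $y$ is steered to $y'$ by a piecewise linear path of length at most $C\delta^{1/l}$ whose total increment has norm at most $C\delta$. If (\ref{eq:UH}) holds with the sum restricted to $|\bi|\ge2$, the increment can be taken to be zero.
\end{lem}

\begin{proof}
Let $|\bi|=m$ and $|t|\le1$. The nested commutator of the flows of $V_{i_1},\dots,V_{i_m}$, with times $\pm|t|^{1/m}$, is a map of the form
\[
y\mapsto y+tV_{\bi}(y)+O(|t|^{1+1/m}),
\]
uniformly in $y$. It is continuous in $t$. It is generated by a piecewise linear path of length $O(|t|^{1/m})$, which is closed when $m\ge2$.

Composing these maps over the words in (\ref{eq:UH}) gives a continuous function
\[
P(\mathbf t)=y+\sum_{\bi}t_{\bi}V_{\bi}(y)+O(|\mathbf t|^{1+1/l}).
\]
Its linear part has a right inverse $R$ of norm at most $c^{-1/2}$. For small $\delta$, the map $v\mapsto v+y'-P(Rv)$ sends the ball $\{|v|\le2\delta\}$ into itself. Brouwer's theorem gives $\mathbf t$ with $P(\mathbf t)=y'$ and $|\mathbf t|\le C\delta$. Only the words of length one contribute to the increment.
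\end{proof}

In particular, any point can be steered to any other.

\subsection{The core step: correcting a path on every block}

Let $\|h\|\le r$ with $r>1$, take the partition of Lemma \ref{lem:Part}, and let $M\ge1$ be an integer. The constants below do not depend on $h$, $r$ or $M$. We first make room for corrections by speeding $h$ up, a device also used to prove that the sub-Riemannian end-point map is open (cf.\ \cite{ABB20}).

\begin{lem}\label{lem:Pause}
There is $\tilde h\in\CM$ with $\|\tilde h-h\|\le Cr/\sqrt M$ such that, on each $I_i$, the path $\tilde h$ is a monotone reparametrisation of $h|_{I_i}$ and is constant on a subinterval of length $\tau_i/(2M)$.
\end{lem}

\begin{proof}
Divide $I_i$ into $M$ equal parts. One of them, say $J_i=[a,b]$, satisfies $E_{J_i}(h)\le E_{I_i}(h)/M$. Put $\tilde h_t=h_{\min(2t-a,\,b)}$ on $J_i$, and $\tilde h=h$ outside $\bigcup J_i$. By scaling and Lemma \ref{lem:Sob} (i), (ii), one has $E_{J_i}(\tilde h)\le CE_{J_i}(h)$. The difference $\tilde h-h$ vanishes at the endpoints of each $J_i$. Lemma \ref{lem:Sob} (iii) now gives
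\[
\|\tilde h-h\|^2\le C\sum_iE_{J_i}(h)\le Cr^2/M.\qedhere
\]
\end{proof}

Replacing $h$ by $\tilde h$ changes neither $\Phi_{I_i}$, nor $\Psi_{I_i}$, nor the $q$-variation on $I_i$. For $\delta\le1$, a \emph{$\delta$-correction on $I_i$} is a piecewise linear path $k$ on $I_i$ with
\[
{\rm length}(k)\le\delta^{1/l},\qquad\|\dot k\|_\infty\le2M\delta^{1/l}/\tau_i,\qquad|k_{t_i}-k_{t_{i-1}}|\le\delta.
\]
Lemma \ref{lem:Lip} applies to $\tilde h+k$ on $I_i$ for any such $k$.

\begin{lem}\label{lem:Correct}
\begin{enumerate}
\item[(i)] There are $C_1,\delta_1>0$ such that, if $|y'-\Phi_{I_i}(y,h)|\le\delta\le\delta_1$, then $\Phi_{I_i}(y,\tilde h+k)=y'$ for some $C_1\delta$-correction $k$ on $I_i$.
\item[(ii)] If $k$ is continuous on $[0,1]$, $k_0=0$, and $k$ is a $\delta$-correction on every block, then
\[
\|k\|\le C\big(\delta r^{1/s}+M\delta^{1/l}r\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
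(i) Let $J\subseteq I_i$ be the interval on which $\tilde h$ was made constant. Flow $y$ forward along $\tilde h$ to the start of $J$, and flow $y'$ backward from $t_i$ to the end of $J$. By Lemma \ref{lem:Lip}, the resulting points are at distance at most $L\delta$. Let $k$ run through the path of Lemma \ref{lem:Steer} joining them, at constant speed on $J$, and be constant on either side of $J$.

(ii) Let $\bar k$ be the linear interpolation of $k$ at the times $t_i$. Then
\[
\int_0^1|\dot{\bar k}_t|^{2s}dt\le\delta^{2s}\sum_i\tau_i^{-2H}\le C\delta^{2s}r^2.
\]
Lemma \ref{lem:Sob} (iv) and (\ref{eq:Equiv}) give $\|\bar k\|\le C\delta r^{1/s}$. The path $k-\bar k$ vanishes at every $t_i$ and has speed at most $3M\delta^{1/l}/\tau_i$ on $I_i$. By Lemma \ref{lem:Sob} (iii), (iv),
\[
\|k-\bar k\|^2\le CM^2\delta^{2/l}\sum_i\tau_i^{-2H}\le CM^2\delta^{2/l}r^2.\qedhere
\]
\end{proof}

\subsection{From controls to probabilities}

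\begin{proof}[Proof of Proposition \ref{prop:Compare}]
Put $\varepsilon=r^{-\alpha/s}$, so that $\tau_i^\alpha\le\varepsilon$ for every block. All corrections below are $\delta$-corrections with $\delta=4C_1L^2\varepsilon$. Since $1-\alpha<s$, one has $\varepsilon r^{1/s}=o(r)$. Choose first $M$ and then $r_0$ large. By Lemmas \ref{lem:Pause} and \ref{lem:Correct} (ii),
\begin{equation}
\|\tilde h+k\|\le(1+\eta/2)r\label{eq:Cost}
\end{equation}
whenever $r\ge r_0$, $\|h\|\le r$ and $k$ is a concatenation of such corrections.

(i) Borell's inequality \cite{Bor75} states that $\cA+\{h:\|h\|\le r\}$ has probability at least $\PP(\mathcal N(0,1)\le r)\ge1-e^{-r^2/2}$. Consider a sample path $w+h$ in this set, and let $y_i=U_{t_i}$ for the partition associated with $h$. By (\ref{eq:LipR}), one has $|y_i-\Phi_{I_i}(y_{i-1},h)|\le L\varepsilon$. Lemma \ref{lem:Correct} (i) provides corrections such that $g=\tilde h+k$ steers $y_{i-1}$ to $y_i$ on each $I_i$. Thus $U^g_1=U_1$. By (\ref{eq:LipY}) and (\ref{eq:LipR}),
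\[
|Z_1-Z_1^g|\le\sum_i|\Psi^w_{I_i}(y_{i-1},h)-\Psi_{I_i}(y_{i-1},\tilde h+k)|\le nL(\varepsilon+\delta^{1/l})=o(r^{1/s}).
\]
Together with (\ref{eq:Cost}), this proves (i).

(ii) Put $y_i=U^h_{t_i}$ for $i<n$. Moving $U^h_1$ towards the centre of $O$, choose $y_n$ such that $|y_n-U^h_1|\le2L\varepsilon$ and the closed ball $\bar B(y_n,2L\varepsilon)$ lies in $O$. Let $\mathcal N_i\subseteq\bar B(y_i,2L\varepsilon)$ be an $\varepsilon$-net of that ball with at most $Q$ points, where $Q$ depends only on $L$ and $N$. For $z\in\mathcal N_{i-1}$, (\ref{eq:LipY}) gives $|y_i-\Phi_{I_i}(z,h)|\le4L^2\varepsilon$. We can therefore fix a correction $k^{i,z}$ on $I_i$ with
\[
\Phi_{I_i}(z,\tilde h+k^{i,z})=y_i.
\]
Let $\mathcal F$ be the family of paths $\tilde h+k$ obtained by choosing one $z$ for each block and concatenating the corrections. It is deterministic and has at most $Q^n$ members.

Let $\Omega$ be the event in (ii). We claim that for each $w\in\cA$ there is $g\in\mathcal F$ with $w+g\in\Omega$. Start from $x_0=x=y_0$. Given $x_{i-1}\in\bar B(y_{i-1},2L\varepsilon)$, choose $z\in\mathcal N_{i-1}$ within $\varepsilon$ of it and put
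\[
x_i=\Phi^w_{I_i}(x_{i-1},\tilde h+k^{i,z}).
\]
By (\ref{eq:LipR}), one has $|x_i-y_i|\le2L\varepsilon$, so the construction continues. For the resulting $g$, the solution driven by $w+g$ ends at $x_n\in O$. By Lemma \ref{lem:Lip}, its $Z$-increment on each block differs from that of $Z^h$ by at most $C\varepsilon^{1/l}$. The total difference is $o(r^{1/s})$, which proves the claim.

Consequently, some $g\in\mathcal F$ satisfies $\PP(B+g\in\Omega)\ge Q^{-n}/2$. For conjugate exponents $p,p'>1$, the Cameron-Martin theorem and H\"older's inequality give
\[
\PP(B+g\in\Omega)\le\PP(\Omega)^{1/p}e^{(p'-1)\|g\|^2/2}.
\]
Using (\ref{eq:Cost}) and $p(p'-1)=p'$, one finds that
\[
\PP(\Omega)\ge(2Q^n)^{-p}\exp\big(-p'(1+\eta/2)^2r^2/2\big).
\]
Fix $p$ so large that $p'(1+\eta/2)^2<(1+\eta)^2$. Since $n\le Cr^{1/s}=o(r^2)$, part (ii) follows for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
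Take $f=0$ and write $\rho=d_H(x,G)<\infty$. With $r=\rho/(1+2\eta)$, no path of norm at most $(1+\eta)r$ steers $x$ into $G$. Part (i) thus gives $\PP(U_1\in G)\le e^{-r^2/2}$. With $r=(1+\eta)\rho$, some path of norm at most $r$ steers $x$ into a unit ball contained in $G$. Part (ii) gives $\PP(U_1\in G)\ge e^{-(1+\eta)^4\rho^2/2}$. As $\eta$ is arbitrary, the first assertion follows. The second is a special case, since $D(\lambda)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:Line}

What remains is a deterministic problem. We show that repeating a single piece of path is asymptotically optimal. The difficulty is that the energy is non-local, so that cutting and gluing have a cost, which is measured by $\beta$.

The next two lemmas will also serve for periodic systems, so we let $X^h$ stand for either $Z^h$ or $U^h$. Define
\begin{equation}
\Lambda\triangleq\liminf_{\lambda\to\infty}\lambda^{-2s}\inf\{E(h):h\in\CM,\ |X^h_1-X^h_0|\ge\lambda\}.\label{eq:Lambda}
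\end{equation}
By (\ref{eq:Growth}), one has $\Lambda>0$.

\subsection{Extracting an efficient piece}

\begin{lem}\label{lem:Piece}
Suppose that $\Lambda<\infty$. There are paths $g^\nu\in\CM$ and points $y_\nu\in\R^N$ with the following property. If $a_\nu$ is the norm of the increment of $X$ on $[0,1]$ for the equation driven by $g^\nu$ and started from $y_\nu$, then as $\nu\to\infty$,
\[
a_\nu\to\infty,\qquad E(g^\nu)\le(\Lambda+o(1))a_\nu^{2s},\qquad\beta(g^\nu)=o(a_\nu^{2s}).
\]
In particular, $|g^\nu_1|=o(a_\nu)$.
\end{lem}

\begin{proof}
Rescale time in (\ref{eq:Lambda}). Along a sequence $T\to\infty$ we obtain paths $h$ on $[0,T]$ such that $X=X^h$ satisfies
\[
|X_T-X_0|\ge T,\qquad E_{[0,T]}(h)\le(\Lambda+o(1))T.
\]
We first look for a time scale that carries little energy. Put
\[
b(\tau)=\frac1\tau\iint_{t,u\in[0,T],\ |t-u|\le\tau}\frac{|h_t-h_u|^2}{|t-u|^{2s}}\,dt\,du.
\]
By Fubini's theorem, $\int_0^\infty b(\tau)d\tau/\tau=E_{[0,T]}(h)/c_H$. Hence $b(\tau)=O(T/\log T)$ for some $\tau\in[T^{1/3},T^{2/3}]$.

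Consider the windows $J_u=[u,u+\tau]$. With all integrals taken over $u\in[0,T-\tau]$, one has
\[
\int E_{J_u}(h)du\le\tau E_{[0,T]}(h),\qquad\int\beta_{J_u}(h)du\le\tau b(\tau).
\]
Setting $K=\sqrt{\log T}$, it follows that
\begin{equation}
\int\tau^{2H}\big(E_{J_u}(h)+K\beta_{J_u}(h)+\tau/K\big)du\le(\Lambda+o(1))T\tau^{2s}.\label{eq:AvCost}
\end{equation}

By (\ref{eq:Growth}), the oscillation of $X$ on $[0,\tau]$ and on $[T-\tau,T]$ is $O((\tau^{2H}T)^{1/(2s)})=o(T)$. Therefore
\[
\int|X_{u+\tau}-X_u|du\ge\Big|\int_{T-\tau}^TX_tdt-\int_0^\tau X_tdt\Big|\ge(1-o(1))T\tau,
\]
and Jensen's inequality gives
\begin{equation}
\int|X_{u+\tau}-X_u|^{2s}du\ge(1-o(1))T\tau^{2s}.\label{eq:AvGain}
\end{equation}
For some $u$, the integrand of (\ref{eq:AvCost}) is thus at most $\Lambda+o(1)$ times that of (\ref{eq:AvGain}). Put $g_t=h_{u+\tau t}-h_u$, $y=U^h_u$ and $a=|X_{u+\tau}-X_u|$. By scaling,
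\[
E(g)+K\beta(g)+\tau^{2s}/K\le(\Lambda+o(1))a^{2s}.
\]
Both $K$ and $\tau^{2s}/K$ tend to infinity, so the three assertions follow. The last one holds because $|g_1|^2\le2\beta(g)$ and $s<1$.
\end{proof}

\subsection{Gluing copies of the piece}

\begin{lem}\label{lem:Glue}
Let $g\in\CM$, $\eta\in(0,1)$, $R\ge0$ and $n\ge1$. Let $k$ be a continuous path on $\R$, constant on each side of $[0,n(1+\eta)]$, such that
\[
k_{j(1+\eta)+t}=c_j+g_t\qquad(0\le t\le1,\ 0\le j<n)
\]
with $|c_j|\le R$. Suppose that $k$ has speed at most $R/\eta$ on the $n$ remaining intervals of length $\eta$. Then
\[
E_\R(k)^{1/2}\le\sqrt n\,\Big(E(g)^{1/2}+C_\eta\big(R+\beta(g)^{1/2}\big)\Big).
\]
\end{lem}

\begin{proof}
Let $g^\circ_t=g_t-tg_1$ on $[0,1]$, extended by zero. Since $|g_1|^2\le2\beta(g)$, one has
\[
E(g^\circ)^{1/2}\le E(g)^{1/2}+C\beta(g)^{1/2},\qquad\beta(g^\circ)\le C\beta(g).
\]
Write $k=k'+k''$, where $k'$ is the sum of the $n$ translates of $g^\circ$. Lemma \ref{lem:Sob} (iii) gives $E_\R(k')\le n(E(g^\circ)+C\beta(g^\circ))$.

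With $R'=2R+|g_1|$, the path $k''$ is bounded by $R'$, is $R'/\eta$-Lipschitz, and is constant on each side of $[0,n(1+\eta)]$. Using $|k''_t-k''_u|\le R'\min(2,|t-u|/\eta)$ in the double integral gives $E_\R(k'')\le C_\eta nR'^2$. The result follows from the triangle inequality.
\end{proof}

We shall turn long paths into Cameron-Martin paths as follows. Let $k$ be constant on each side of $[0,T]$. Precede it on $[-1,0]$ by a fixed piecewise linear path, translate so as to start at the origin, and rescale $[-1,T]$ to $[0,1]$. By (\ref{eq:CM}), the resulting path $h$ satisfies
\begin{equation}
\|h\|\le(T+1)^H\big(E_\R(k)^{1/2}+O(1)\big),\label{eq:Rescale}
\end{equation}
where $O(1)$ depends only on $H$ and the fixed initial path.

\subsection{Identification of the constant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $U^h=h$ and $X^h=Z^h$, and (\ref{eq:UH}) holds with $l=1$. As $\omega$ is not closed, some smooth loop has non-zero integral. Hence $\kappa=\kappa(\omega)<\infty$.

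\textit{The lower estimate}. Let $\ell$ be a loop with $a=\oint_\ell\omega\ne0$. Reversing time if necessary, we may assume that $a>0$. Let $k$ equal $\ell$ on $[0,n]$ and be constant on each side. By periodicity, $\beta_{[0,n]}(\ell)\le\beta(\ell)+C\|\ell\|_\infty^2$. Lemma \ref{lem:Sob} (ii) and (\ref{eq:LoopGag}) then give $E_\R(k)\le(1+o(1))n\cE(\ell)$. Precede $k$ by the segment from $0$ to $\ell_0$. By (\ref{eq:Rescale}), one obtains $h^n\in\CM$ with
\[
\|h^n\|^2\le(1+o(1))n^{2s}\cE(\ell),\qquad Z_1^{h^n}=na+O(1).
\]
In particular, $\Lambda\le2\kappa$. Proposition \ref{prop:Compare} (ii) with $r_n=(1+\eta)n^s\cE(\ell)^{1/2}$ shows that
\[
\PP\big(Z_1>na-2\eta r_n^{1/s}\big)\ge e^{-(1+\eta)^2r_n^2/2}
\]
for large $n$. For small $\eta$, the threshold on the left is a fixed positive multiple of $n$. We use monotonicity in $\lambda$, let $\eta\to0$ and optimise over $\ell$ to get
\begin{equation}
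\liminf_{\lambda\to\infty}\lambda^{-2s}\log\PP(Z_1>\lambda)\ge-\kappa.\label{eq:Lower}
\end{equation}

\textit{The identity $\Lambda=2\kappa$}. Take $g^\nu$, $y_\nu$ and $a_\nu$ from Lemma \ref{lem:Piece}. Follow $y_\nu+g^\nu$ and return to $y_\nu$ along a segment in time $\eta$. Rescaling the period $1+\eta$ to one gives a periodic path $\ell^\nu$. Lemma \ref{lem:Glue} with $c_j=0$ and $R=|g^\nu_1|$, together with (\ref{eq:LoopGag}), yields
\[
\cE(\ell^\nu)\le(1+\eta)^{2H}\big(E(g^\nu)^{1/2}+C_\eta\beta(g^\nu)^{1/2}\big)^2\le\big((1+\eta)^{2H}\Lambda+o(1)\big)a_\nu^{2s}.
\]
In addition, $|\oint_{\ell^\nu}\omega|\ge a_\nu-\|f\|_\infty|g^\nu_1|=(1-o(1))a_\nu$. Letting $\nu\to\infty$ and then $\eta\to0$ gives $2\kappa\le\Lambda$. Thus $2\kappa=\Lambda>0$.

\textit{The upper estimate}. By (\ref{eq:Lambda}) and (\ref{eq:Equiv}),
\[
\sup_{\|h\|\le r}|Z^h_1|\le(1+o(1))\Lambda^{-1/(2s)}r^{1/s}\qquad\text{as }r\to\infty.
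\]
Proposition \ref{prop:Compare} (i) therefore gives, for large $r$,
\[
\PP\Big(|Z_1|>\big((1+2\eta)^{1/s}\Lambda^{-1/(2s)}+\eta\big)r^{1/s}\Big)\le e^{-r^2/2}.
\]
Letting $\eta\to0$, one finds $\limsup\lambda^{-2s}\log\PP(|Z_1|>\lambda)\le-\Lambda/2=-\kappa$. Together with (\ref{eq:Lower}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:best}]
Write $|\ell|_\theta^2=\sum_k|2\pi k|^{2\theta}|\hat\ell_k|^2$. By (\ref{eq:LoopGag}), one has $|f(\ell)|_s\le\|f\|_{\rm Lip}|\ell|_s$. For a smooth loop, Parseval's identity and H\"older's inequality give
\[
\Big|\oint_\ell\omega\Big|\le|f(\ell)|_{1-s}|\ell|_s\le\|f\|_\infty^{(2s-1)/s}|f(\ell)|_s^{(1-s)/s}|\ell|_s.
\]
Hence $|\oint_\ell\omega|^{2s}\le\sigma_H\|f\|_\infty^{4H}\|f\|_{\rm Lip}^{1-2H}\cE(\ell)$. This extends to all loops by mollification and (\ref{eq:qvar}), which proves the inequality.

On $\R^2=\mathbb C$, take $f(z)=iz/\max(1,|z|)$ and $\ell_t=e^{2\pi it}$. Then $\|f\|_\infty=\|f\|_{\rm Lip}=1$, $\oint_\ell\omega=2\pi$ and $\sigma_H\cE(\ell)=(2\pi)^{2s}$, so equality holds. The mollifications of $f$ belong to $C_b^\infty$, have both norms at most one, and converge uniformly to $f$. The constant is therefore optimal. For $d>2$, use the first two coordinates.
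\end{proof}

\section{Proofs of Theorems \ref{thm:periodic} and \ref{thm:generic}}\label{sec:SDE}

\subsection{Periodic systems}

A solution can travel cheaply only in directions which do not force the driving path to travel as well. The next lemma identifies these directions as the kernel of a linear map $S$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{lem}\label{lem:Orbit}
Under the assumptions of Theorem \ref{thm:periodic}, there are an orthogonal projection $\Pi$ of $\R^d$ and a smooth map $F:\R^N\to\Pi\R^d$, which is the sum of a linear map $S$ and a periodic map, with the following properties.
\begin{enumerate}
\item[(i)] $V_iF=\Pi e_i$ for $1\le i\le d$.
\item[(ii)] If $F(y')-F(y)=\Pi b$, then $y$ is steered to $y'$ by a piecewise linear path with increment $b$ and length at most $C(1+|y'-y|+|b|)$.
\item[(iii)] $S$ maps onto $\Pi\R^d$. It is injective if and only if $V_1,\dots,V_d$ commute.
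\end{enumerate}
\end{lem}

\begin{proof}
Consider the fields $\tilde V_i=(V_i,e_i)$ on $\R^N\times\R^d$ and the group generated by their flows. By Sussmann's theorem \cite{Sus73}, the orbits of this group are immersed submanifolds. The tangent space $\mathcal D$ to an orbit is spanned by the push-forwards of the $\tilde V_i$ under the group, and contains all their brackets.

The flows commute with translations by $\Z^N\times\R^d$, so $\mathcal D_{(y,b)}$ depends only on $y$ modulo $\Z^N$. They act transitively on the first component, by Lemma \ref{lem:Steer}, and their differentials fix the vectors of $\{0\}\times\R^d$. Hence $\mathcal D$ is a smooth integrable distribution of constant rank, and $\mathcal D\cap(\{0\}\times\R^d)=\{0\}\times W$ for a fixed subspace $W$. Let $\Pi$ be the projection onto $W^\perp$. By (\ref{eq:UH}), $\mathcal D$ projects onto $\R^N$. It follows that
\[
\mathcal D_{(y,b)}=\{(v,c):\Pi c=\theta_y(v)\}
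\]
for a smooth periodic $W^\perp$-valued one-form $\theta$ on $\R^N$. Integrability gives $d\theta=0$. Thus $\theta=dF$, with $F$ the sum of a linear and a periodic map. Part (i) expresses the fact that $\tilde V_i\in\mathcal D$.

The level sets of $(y,b)\mapsto F(y)-\Pi b$ are connected manifolds with tangent space $\mathcal D$, so they are exactly the orbits. For $p,p'$ in one orbit, let $\rho(p,p')$ be the infimum of the lengths of piecewise linear driving paths leading from $p$ to $p'$. A neighbourhood of $p$ in its orbit is parametrised by composing, for bounded times, the flows of finitely many push-forwards that form a basis of $\mathcal D_p$. So $\rho(p,\cdot)$ is bounded near $p$. By the triangle inequality, $\rho$ is bounded on compact subsets of an orbit.

If $|p-p'|\le1$, a translation by $\Z^N\times\R^d$ moves both points into a fixed compact subset of the orbit $\{F(y)=\Pi b\}$. Hence $\rho(p,p')\le C$. Since $F$ is Lipschitz, any two points of an orbit are joined inside it by a curve of length at most $C|p-p'|$. Subdividing this curve proves (ii).

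By (i), both $F$ and $dF_y$ are onto $W^\perp$. As $F-S$ is bounded, $S$ is onto too. Thus $S$ is injective exactly when $\dim W^\perp=N$. In that case $dF_y$ is invertible, and $[V_i,V_j]F=0$ forces $[V_i,V_j]=0$. Conversely, if the fields commute, the orbits have dimension $d$. Then $d=N+\dim W$, that is, $\dim W^\perp=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
The chain rule gives
\[
F(U_1)-F(x)=\Pi B_1+\int_0^1V_0F(U_t)dt.
\]
If the fields commute, $U_1-x$ therefore differs by a bounded amount from the non-degenerate Gaussian vector $S^{-1}\Pi B_1$. This proves the theorem in that case.

Suppose now that they do not commute, so that $\ker S\ne\{0\}$. We take $X^h=U^h$ in (\ref{eq:Lambda}). By (\ref{eq:Equiv}), one has $\liminf D(\lambda)^2/\lambda^{2s}\ge\Lambda>0$. In view of Theorem \ref{thm:distance}, we must show that $\limsup D(\lambda)^2/\lambda^{2s}\le\Lambda<\infty$.

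Let $g\in\CM$ steer some point $y$ to $y+v$. Then $Sv=\Pi g_1+O(1)$, so the distance from $v$ to $\ker S$ is at most $C(1+|g_1|)$. Enlarging $C$, we can choose a non-zero $v'\in\ker S$ with $|v-v'|\le C(1+|g_1|)$. Choose $m_j\in\Z^N$ with $m_0=0$ and $|m_j-jv'|\le\sqrt N$. The vectors $c_j=Sm_j$ are bounded by $C$.

By periodicity, $g$ steers $y+m_j$ to $y+m_j+v$. Moreover,
\[
F(y+m_{j+1})-F(y+m_j+v)=\Pi(c_{j+1}-c_j-g_1).
\]
By Lemma \ref{lem:Orbit} (ii), some path from $c_j+g_1$ to $c_{j+1}$, of length at most $C(1+|g_1|)$, steers $y+m_j+v$ to $y+m_{j+1}$. We run it at constant speed in time $\eta$. Alternating these paths with the paths $c_j+g$ produces a path as in Lemma \ref{lem:Glue}, with $R=C(1+|g_1|)$, which steers $y$ to $y+m_n$. Precede it by a fixed path steering $x$ to $y$, and apply (\ref{eq:Rescale}). Since $|m_n|=n|v'|+O(1)$, letting $n\to\infty$ gives
\begin{equation}
\limsup_{\lambda\to\infty}\frac{D(\lambda)}{\lambda^s}\le(1+\eta)^H\,\frac{E(g)^{1/2}+C_\eta\big(1+\beta(g)^{1/2}\big)}{|v'|^s}.\label{eq:PerUpper}
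\end{equation}

The choice $g=0$ shows that $\Lambda<\infty$. We may then take $g=g^\nu$ and $y=y_\nu$ from Lemma \ref{lem:Piece}, for which $|v'|=(1+o(1))a_\nu$. Letting $\nu\to\infty$ and then $\eta\to0$ bounds the left-hand side of (\ref{eq:PerUpper}) by $\Lambda^{1/2}$.

The limit in the theorem is thus $-\Lambda/2$, which does not involve $V_0$. The right-hand side of (\ref{eq:PerUpper}) does not involve $x$. So the pieces obtained from one starting point serve for any other, and $\Lambda$ is independent of $x$.
\end{proof}

\subsection{Generic systems}

Let $\mathcal G$ be the set of $V=(V_1,\dots,V_d)$ for which (\ref{eq:UH}) holds with the sum restricted to $2\le|\bi|\le2N+1$. The local part of the next proof is a transversality argument in the spirit of Lobry \cite{Lob72}. To get uniformity on $\R^N$, we perturb finitely many families of separated cubes in turn, as is done in quantitative transversality (cf.\ \cite{Don96}).

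\begin{lem}\label{lem:Dense}
If $d\ge2$, then $\mathcal G$ is open and dense in $C_b^\infty(\R^N;\R^N)^d$.
\end{lem}

\begin{proof}
Openness is clear. Let $\mathcal P$ be the finite-dimensional space of $d$-tuples of polynomial vector fields of degree at most $2N$. We first claim that for any smooth $V$ and almost every $P\in\mathcal P$, the brackets of $V+P$ of lengths $2,\dots,2N+1$ span $\R^N$ at every point.

Consider the space of $2N$-jets of $d$-tuples at a point. Where $V_1\ne0$, the map
\[
\text{jet}\mapsto\big({\rm ad}_{V_1}^jV_2\big)_{1\le j\le2N}\in\R^{N\times2N}
\]
is a submersion. Indeed, it is linear in the jet of $V_2$, and its $j$-th column is $D^jV_2(V_1,\dots,V_1)$ plus terms of lower order in $V_2$. The matrices of rank less than $N$ form a finite union of submanifolds of codimension at least $N+1$. The same argument applies where $V_2\ne0$, and $\{V_1=V_2=0\}$ has codimension $2N$. So the jets at which spanning fails lie in finitely many submanifolds of codimension greater than $N$. The map sending $(y,P)$ to the jet of $V+P$ at $y$ is a submersion. The preimages of these submanifolds thus have dimension less than $\dim\mathcal P$, and their projections to $\mathcal P$ are null. This proves the claim.

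Now let $V\in C_b^\infty$, $K=[0,1]^N$ and $\delta>0$, and put
\[
\mu(V)=\min_{y\in K,\ |\xi|=1}\ \sum_{2\le|\bi|\le2N+1}\langle V_{\bi}(y),\xi\rangle^2.
\]
The translates $V(\cdot+m)$, $m\in\Z^N$, have compact closure in $C^\infty_{\rm loc}$, on which $\mu$ is continuous. Apply the claim to each element of the closure and take a finite subcover. One obtains $c>0$ and $P_m\in\mathcal P$ with
\[
|P_m|<\delta,\qquad\mu(V(\cdot+m)+P_m)\ge c\qquad\forall m\in\Z^N.
\]
Let $\chi$ be a smooth cut-off, equal to one near $K$ and supported in $(-1/2,3/2)^N$. Add to $V$ the sum of $(\chi P_m)(\cdot-m)$ over one coset of $2\Z^N$ in $\Z^N$. The supports are disjoint, so each derivative of the perturbation is $O(\delta)$. The new fields satisfy the required inequality uniformly on the cubes $K+m$ of this coset, and this property is open. Treating the $2^N$ cosets in turn, with successively smaller $\delta$, produces an element of $\mathcal G$ arbitrarily close to $V$.
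\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $V\in\mathcal G$. By Lemma \ref{lem:Steer}, the point $x+j\delta_0e$ is steered to $x+(j+1)\delta_0e$ by a closed path of bounded length. Run it from the origin at constant speed on $[j,j+1]$, for $0\le j<n$. By Lemma \ref{lem:Sob} (iii), (iv), the concatenation has energy at most $Cn$ on $\R$. Rescaling gives $h\in\CM$ with $\|h\|^2\le Cn^{2s}$ and $U^h_1=x+n\delta_0e$. Hence the half-space $\{y:\langle y-x,e\rangle>\lambda\}$ is at control distance at most $C\lambda^s$ for large $\lambda$. This distance is at least $D(\lambda)\ge\lambda^s/C$. Theorem \ref{thm:distance} gives both estimates, and Lemma \ref{lem:Dense} completes the proof.
\end{proof}

\begin{rem}
Every $V\in\mathcal G$ satisfies (NC) with $F(y)=y^1$. So Lemma \ref{lem:Dense} also confirms the expectation of \cite{BGW26} that (NC) is generic.
\end{rem}

\section{Three counterexamples}\label{sec:Examples}

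In this section $V_0=0$. We first show that ellipticity and non-commutativity do not by themselves rule out a Gaussian tail. The idea is to surround the starting point by nested toroidal shells, each of which can be crossed only by a large increment of $B$.

\begin{prop}\label{prop:Tori}
There is a uniformly elliptic $C_b^\infty$-system with $N=d=3$ and $\inf_y\max_{i,j}|[V_i,V_j](y)|>0$, whose solution from $x=0$ satisfies
\[
|U_1|\le C\big(1+\sup_{t\le1}|B_t|\big).
\]
In particular, $U_1$ has Gaussian tail.
\end{prop}

\begin{proof}
Choose cylindrical coordinates $(\varrho,\varphi,z)$ such that the circle $\{\varrho=3,z=0\}$ passes through the origin. On the solid torus $\{|F|<3\}$, where
\[
F=e^{i\varphi}(\varrho-3+iz),
\]
the coframe $({\rm Re}\,dF,{\rm Im}\,dF,-d\varphi)$ defines a smooth map into $GL^+(3,\R)$. Along the core circle it is, up to constant matrices, the product of two full rotations. One comes from the cylindrical frame and the other from the factor $e^{i\varphi}$. Since $\pi_1(GL^+(3,\R))=\Z/2\Z$ and the solid torus retracts onto its core, this map is smoothly homotopic to the constant ${\rm Id}$.

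Use a cut-off function of $|F|$ as the homotopy parameter. This gives a smooth coframe $\vartheta$ on $\R^3$ which agrees with the one above near the shell $\Sigma=\{1\le|F|\le2\}$ and equals ${\rm Id}$ outside $\{1/2\le|F|\le5/2\}$. The latter set lies in $\{1/2\le|y|\le9\}$. Therefore the terms in
\[
\theta(y)={\rm Id}+\sum_{j\ge1}\big(\vartheta(20^{-j}y)-{\rm Id}\big)
\]
have disjoint supports, and $\theta=(\theta^1,\theta^2,\theta^3)$ is a $C_b^\infty$-coframe with $C_b^\infty$-inverse.

Add to $\theta^3$ the form $\delta(\cos(Ky^3)dy^1+\sin(Ky^3)dy^2)$. This form has norm $\delta$, while its differential has norm $K\delta$. Take $\delta$ small and then $K$ large. The coframe remains uniformly invertible, and now $|d\theta^3|\ge1$ everywhere. Let $V_1,V_2,V_3$ be the dual frame. It is uniformly elliptic, and the identity $d\theta^3(V_i,V_j)=-\theta^3([V_i,V_j])$ gives the lower bound on the brackets.

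Near $20^j\Sigma$, the function $F_j=20^jF(20^{-j}\cdot)$ satisfies $dF_j=\theta^1+i\theta^2$. While $U$ stays in this shell, $F_j(U)$ thus has the same increments as $B^1+iB^2$. If $|U_1|>9\cdot20^j$, then $U$ has crossed the shell, and during the crossing $|F_j(U)|$ has increased by $20^j$. Hence $2\sup_{t\le1}|B_t|\ge20^j$, which proves the bound.
\end{proof}

Next, the alternative of Theorem \ref{thm:periodic} fails for degenerate systems, even analytic ones.

\begin{prop}
Let $\gamma\in(1+2H,2)$ be such that $(1+2H)/\gamma$ is rational. There is a system with $N=3$, $d=2$ and trigonometric polynomial coefficients such that $\log\PP(|U_1-x|>\lambda)\sim-c\lambda^\gamma$ for some $x$ and some $c>0$.
\end{prop}

\begin{proof}
Write $(1+2H)/\gamma=1-j/k$ with integers $1\le j<k$. We use period $2\pi$, which a dilation turns into period one. Take $x=(0,\pi/2,0)$ and
\[
V_1=\partial_1,\qquad V_2=\sin(y^1)\,Y,\qquad Y=-\sin^{k+1}(y^2)\,\partial_2+\sin^j(y^2)\,\partial_3.
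\]
Then $U^1_1=B^1_1$, and $(U^2_1,U^3_1)$ is obtained by following the flow of $Y$ for the time $Z_1=\int_0^1\sin(B^1_t)dB^2_t$. Along this flow $y^2$ stays in $(0,\pi)$, and $\sin y^2(t)\sim(k|t|)^{-1/k}$ as $|t|\to\infty$. Hence $|y^3(t)|\sim c'|t|^{1-j/k}$ with $c'>0$. Theorem \ref{thm:main} now gives $\log\PP(|U^3_1|>\lambda)\sim-c\lambda^\gamma$. Since $\gamma<2$, the other two coordinates do not affect this asymptotic relation.
\end{proof}

\begin{prop}
Without (\ref{eq:UH}), the relation $\log\PP(|U_1-x|>\lambda)\sim-D(\lambda)^2/2$ can fail even though $D(\lambda)<\infty$ for all $\lambda$.
\end{prop}

\begin{proof}
Let $\psi$ be smooth, with $\psi(t)=0$ for $t\le1/2$ and $\psi(t)=t\sin(10\log t)$ for $t\ge1$. The function $|(t,\psi(t))|$ decreases on a sequence of intervals whose lengths tend to infinity. So its running maximum from $t=0$ is constant, say equal to $\lambda_j$, on disjoint intervals $[t_j,t_j+2]$ with $t_j\to\infty$.

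Take $N=2$, $d=1$, $x=0$ and $V_1(y)=a(y^1)(1,\psi'(y^1))$. Here $a\in C_b^\infty$ vanishes at $-1$, is positive on $(-1,\infty)$, and is so small near each $t_j+1$ that
\[
\int_0^{t_j+2}\frac{dt}{a(t)}\ge2\int_0^{t_j}\frac{dt}{a(t)}.
\]
The point $U^h_1$ is obtained by flowing along the graph of $\psi$ for the time $h_1$, and $\inf\{\|h\|:h_1=b\}=|b|$. Thus $D(\lambda_j)\ge2D(\lambda)$ for all $\lambda<\lambda_j$ when $j$ is large. On the other hand, $\PP(|U_1|>\lambda)$ is continuous for large $\lambda$, because $|U_1|$ has no large atoms. These two facts are incompatible with the asymptotic relation.
\end{proof}

\section{Further questions}\label{sec:Questions}

We do not know when the infimum in (\ref{eq:kappa}) is attained, or what the optimal loops look like for $\omega=\sin(x^1)dx^2$. Understanding them would be a natural first step towards the second term in the expansion of the logarithmic tail.

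Theorem \ref{thm:distance} concerns the probabilities of sets. It is natural to expect the same asymptotics for the density of $U_1$ at a distant point. One may also ask for a version with $H>1/2$, where the reparametrisation of Lemma \ref{lem:Pause} would have to be replaced.

Finally, the construction in Proposition \ref{prop:Tori} has no direct analogue for $N=d=2$, since a planar vector field without zeros has no closed orbit. We do not know whether a uniformly elliptic $2\times2$ system with $\inf|[V_1,V_2]|>0$ can have Gaussian tail.

\end{document}
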